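\documentclass[showpacs,twocolumn,nofootinbib]{revtex4}

\usepackage{hyperref}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ma}{\mathsf{a}}

\begin{document}

\title{Myers-Perry black holes with $n$ rotations are protected from overspinning by test particles exactly when $D\geq 2n+4$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It has been argued that linear test particle accretion cannot overspin a higher dimensional Myers-Perry black hole with a single rotation, and later that the same holds whenever one rotation is absent or the dimension $D$ exceeds five. We settle the question for particles falling from infinity, for every dimension and every number $n$ of rotations. If $D\geq 2n+4$, the horizon survives accretion up to an explicit fraction of the mass, however large the rotations are and however the orbits are oriented. In all other cases photons of arbitrarily small total energy overspin some near extremal black holes. These cases include five dimensions with one rotation and six dimensions with two. For a lone particle we also find a sharp criterion on the rotation parameters. It implies that in even dimensions $D\geq10$ no Myers-Perry black hole can be overspun by one particle of small energy.
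\end{abstract}
\pacs{04.50.+h, 04.20.Dw} \maketitle

\section{Introduction}
\label{introduction}

The weak Cosmic Censorship Conjecture (CCC) \cite{Penrose69} asserts that singularities formed in gravitational collapse stay hidden from distant observers. Since there is no general proof, it is often probed by a Gedanken experiment. One throws test particles into a black hole, adds their energy and angular momentum to those of the hole, and asks whether the new parameters still admit a horizon. This is called linear accretion.

Wald \cite{Wald74} found that the experiment fails at first order for an extremal Kerr-Newman black hole. It can succeed if the hole is slightly below extremality, as Hubeny \cite{Hubeny99} showed for charge and Jacobson and Sotiriou \cite{Jacobson09} for spin. Colleoni and Barack \cite{Colleoni15} determined the equatorial geodesics that overspin a Kerr black hole. Sorce and Wald \cite{Sorce17} then proved that second order effects restore CCC. Their result has been extended to five dimensions \cite{An18} and to general classes of black holes \cite{Wu24,Lu25}.

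In $D$ dimensions the Myers-Perry black hole \cite{Myers86} can rotate in $N=\lfloor (D-1)/2\rfloor$ planes. Wald's first order result was extended to single and to equal rotations by Bouhmadi-L\'opez et al.\ \cite{Bouhmadi10}, who introduced the device of sending one particle along each plane. Doukas \cite{Doukas11} extended it to unequal rotations. For near extremal holes, Shaymatov, Dadhich and Ahmedov \cite{SDA19} concluded that a black hole with a single rotation cannot be overspun in any dimension $D>4$, even by linear accretion. They next reported the same for two rotations in $D=6$ \cite{SDA20}. The most general statements known to us are those of Shaymatov and Dadhich \cite{SD21}: overspinning is impossible if one rotation vanishes, and it is impossible for any rotations if $D>5$.

Two points remain open in these works. First, a particle can carry angular momentum in a plane in which the hole does not rotate. The final state then has more rotations than the initial one, so the absence of an extremal limit in the initial family does not by itself protect the horizon. The usual capture condition $\delta E\geq\sum_i\Omega_i\delta J_i$ puts no bound on such angular momentum, because the corresponding $\Omega_i$ vanishes. Second, the statement for $D>6$ was inferred by analogy from the calculation in $D=6$.\footnote{Ref.~\cite{SDA20} uses $a=3J/2M$, which is the five dimensional relation. With the six dimensional relation $a=2J/M$, the leading negative term in its Eq.~(22) cancels.}

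In this paper we address both points by using the full radial potential of a general geodesic. Let $n$ be the number of nonzero rotations. We prove that the horizon is protected whenever $D\geq2n+4$, with an energy threshold that does not depend on the rotation parameters. This extends the $D\geq6$ result of Ref.~\cite{SDA19} to several rotations and to particles that switch on new ones. We also prove that the condition cannot be weakened. In particular, the five dimensional result of Ref.~\cite{SDA19} does not extend to particles moving in the second plane, and both statements of Ref.~\cite{SD21} have counterexamples.

A further protection appears when only one particle is accreted, and it is governed by the number $(D-4)/(D-2)$. In even dimensions $D\geq10$ it holds for all values of the rotations, although $N$ particles acting together can defeat it.

In Sec.~\ref{Sec:metric} we obtain the conditions for capture and for overspinning. In Sec.~\ref{Sec:overspinning} we compare them for each number of rotations. Sec.~\ref{Sec:conclusion} collects the results and states their scope.

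\section{Myers-Perry rotating black hole in $D$ dimensions}\label{Sec:metric}

Let $D\geq4$ and $d=D-2$, and put $\sigma=1$ for even $D$ and $\sigma=2$ for odd $D$. We order the rotation parameters as $0\leq a_1\leq\dots\leq a_N$. Let $\ma$ be the antisymmetric matrix of size $D-1$ whose only entries above the diagonal are $\ma_{2i-1,2i}=a_i$. The matrix $A=r^2-\ma^2$ is diagonal. Its entries $A_\alpha$ are $r^2+a_i^2$, each taken twice, together with $r^2$ for the axis left over in even $D$. In terms of a unit vector $\nu\in\mathbb{R}^{D-1}$ the metric \cite{Myers86} is
\begin{eqnarray}\label{metric}
ds^2&=&-dt^2+\frac{F\,dr^2}{1-f}+d\nu\cdot A\,d\nu\nonumber\\
&&+\frac{f}{F}\left(dt-\nu\cdot\ma\,d\nu\right)^2 ,
\end{eqnarray}
where $F=r^2\,\nu\cdot A^{-1}\nu\leq1$ and
\begin{equation}\label{f}
f=\frac{\mu r^{\sigma}}{\prod_i(r^2+a_i^2)}=\frac{\mu r^2}{\det(r+\ma)}\, .
\end{equation}
The mass $M$ is proportional to $\mu$, and the angular momentum matrix is $J=2M\ma/d$.

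The horizon $r_+>0$ is the largest root of $f=1$. The logarithmic derivative $rf'/f=\sigma-2\sum_i r^2/(r^2+a_i^2)$ is nonincreasing, so $f$ decreases outside the horizon. We define
\begin{equation}\label{zeta}
\zeta_i=\frac{r_+^2}{r_+^2+a_i^2}\, ,\qquad \kappa=\sum_i\zeta_i(1-\zeta_i)\, .
\end{equation}
Then $\sum_i\zeta_i\geq\sigma/2$, with equality at extremality. In units $r_+=1$,
\begin{equation}\label{fz}
f=\frac{r^\sigma}{\prod_i(1+\zeta_i s)}\, ,\qquad s=r^2-1\, .
\end{equation}
An extremal hole has $1-f=2\kappa u^2+O(u^3)$, where $u=r-1$, and $f<1$ for all $r\neq1$.

\subsection{Condition for capture}

Consider a particle of energy $\delta E$ and rest mass $0\leq m<\delta E$, and put $v^2=1-m^2/\delta E^2$. We write the momentum conjugate to $\nu$ as $\delta E\,b$, with $b\cdot\nu=0$, and set $B_{\alpha\beta}=\nu_\alpha b_\beta-\nu_\beta b_\alpha$. The conserved angular momenta are $\delta J_i=\delta E\,B_i$, where $B_i=B_{2i-1,2i}$. Define
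\begin{eqnarray}\label{defs}
&&\omega=\sum_i\frac{a_iB_i}{r^2+a_i^2}\, ,\qquad W=1-\omega\, ,\nonumber\\
&&\Lambda^2=r^2\sum_{\alpha<\beta}\frac{B_{\alpha\beta}^2}{A_\alpha A_\beta}\, ,\qquad P=v^2F\, .
\end{eqnarray}
Let $\hat\nu=A^{-1/2}\nu$, and let $\hat b$ be the part of $A^{-1/2}b$ orthogonal to $\hat\nu$. Then
\begin{equation}\label{hats}
F=r^2|\hat\nu|^2,\quad \Lambda=r|\hat\nu||\hat b|,\quad \omega=\hat\nu\cdot\ma\,\hat b\, .
\end{equation}

The last term of Eq.~(\ref{metric}) has rank one. Its one-form has squared norm $-F$ with respect to the other terms, and the covector $b$ has squared norm $|\hat b|^2$. Inverting the metric, the mass shell condition becomes
\begin{equation}\label{shell}
(1-f)\frac{p_r^2}{\delta E^2}-\frac{fW^2}{1-f}-(P-\Lambda^2)=0\, .
\end{equation}
Thus $(1-f)^2p_r^2=\delta E^2\,V$, with
\begin{equation}\label{V}
V=fW^2+(1-f)(P-\Lambda^2)\, .
\end{equation}

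Geodesic motion in this spacetime is known to be integrable \cite{Page07}. We need this fact in a form that also covers equal and vanishing rotations. For distinct $A_\alpha$, Uhlenbeck's integrals of the Neumann system,
\[
I_\alpha=v^2\nu_\alpha^2+\sum_{\beta\neq\alpha}\frac{B_{\alpha\beta}^2}{A_\alpha-A_\beta}\, ,
\]
Poisson commute on the cotangent bundle of the sphere \cite{Moser80}. Partial fractions give $P-\Lambda^2=r^2\sum_\alpha I_\alpha/A_\alpha$. Hence the functions $P-\Lambda^2$ taken at any two fixed radii commute, and by continuity they still do when some $A_\alpha$ coincide. They also commute with the $B_i$, and so with the left side of Eq.~(\ref{shell}), which generates the motion up to reparametrization. The whole function $V(r)$ is therefore conserved.

The angular motion obeys $d(\nu,b)/dr=O(r^{-2})$ and is regular in the variable $1/r$ at infinity. So $\nu$ and $b$ have incoming limits, which may be prescribed freely. From now on they denote these limits, and $\delta E\,B$ is the angular momentum matrix of the incoming particle.

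The vector $\partial_t+\sum_ia_i(r^2+a_i^2)^{-1}\partial_{\phi_i}$, where $\phi_i$ is the angle in the $i$th plane, has squared norm $-F(1-f)$. It is future timelike outside the horizon, and its product with the momentum is $-\delta E\,W$. A particle captured from infinity therefore satisfies
\begin{equation}\label{capture}
V\geq0\, ,\quad W\geq0\qquad\mbox{for all } r\geq r_+\, .
\end{equation}
Conversely, if $V>0$ for all $r\geq r_+$, there is no turning point and the particle is captured. The inequality $\delta E\geq\sum_i\Omega_i\delta J_i$ is the part $W(r_+)\geq0$ of Eq.~(\ref{capture}).

Eq.~(\ref{capture}) bounds the angular momentum in every plane. Suppose that $f(Kr_+)\leq1/2$ for some $K\geq2$. For $r\geq Kr_+$ we then have $\Lambda^2\leq1+W^2$, and so $\Lambda\leq2+|\omega|$. The Cauchy-Schwarz inequality for $\hat\nu$ and $\hat b$ gives
\begin{equation}\label{CS}
\sum_i\frac{r|B_i|}{r^2+a_i^2}\leq\Lambda\, .
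\end{equation}
Put $\ell_i=(r_+^2+a_i^2)^{1/2}$ and $w_i=|B_i|/\ell_i$. For $r\geq r_+$ the $j$th term of $\omega$ is at most $w_j$ in magnitude. At $r=K\ell_i$ the terms with $j\leq i$ have $a_j\leq r/2$, so by Eq.~(\ref{CS}) they contribute at most $\Lambda/2$ in total. At this radius, therefore,
\[
\frac{K\,w_i}{K^2+1}\leq\Lambda\leq2\Big(2+\sum_{j>i}w_j\Big)\, .
\]
Induction downwards from $i=N$ yields, with $q=1+2(K+1/K)$,
\begin{equation}\label{bound1}
2+\sum_iw_i\leq2q^N\, .
\end{equation}
In particular $\Lambda(Kr_+)\leq2q^N$. By Eq.~(\ref{defs}), $r\Lambda$ is nondecreasing in $r$, and so
\begin{equation}\label{bound2}
\Lambda(r)\leq2q^N\,\frac{Kr_+}{r}\qquad\mbox{for } 0<r\leq Kr_+\, .
\end{equation}

\subsection{Condition for overspinning}

Let the total accreted energy be $eM$, and put $\tau=de/2$. All particles move on the initial background. We treat two rules for adding angular momentum.

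\emph{Rule I.} Any finite number of particles is accreted, and their conserved charges $\delta J_i$ are added to the $J_i$. This is the rule of Refs.~\cite{Bouhmadi10,Doukas11,SDA19,SDA20}. It accounts for all of the incoming angular momentum when the total is aligned with the rotation planes.

\emph{Rule II.} One particle is accreted, and its whole matrix $\delta E\,B$ is added to $J$. For a lone particle on an inclined orbit, this rule does not depend on a choice of planes. For a particle moving in one of the rotation planes the two rules agree.

Under rule II the final parameters are $\mu(1+e)$ and $(\ma+\tau B)/(1+e)$. We insert them in Eq.~(\ref{f}) at the radius $r/(1+e)$. The final state has no horizon if and only if
\[
\det(r+\ma+\tau B)>(1+e)^d\mu r^2\qquad\mbox{for all } r>0\, .
\]
Let $R=(r+\ma)^{-1}=(r-\ma)A^{-1}$. Since $B$ has rank at most two,
\begin{eqnarray*}
\det(1+\tau RB)&=&(1+\tau\,b\cdot R\nu)(1-\tau\,\nu\cdot Rb)\\
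&&+\,\tau^2(\nu\cdot R\nu)(b\cdot Rb)\\
&=&(1+\tau\omega)^2+\tau^2\Lambda^2\, .
\end{eqnarray*}
Hence the hole is overspun if and only if
\begin{equation}\label{Phi}
\Phi\equiv(1+\tau\omega)^2+\tau^2\Lambda^2-(1+e)^df>0
\end{equation}
for all $r>0$. The same rescaling under rule I gives the condition
\begin{equation}\label{PhiI}
\Phi_{\rm I}\equiv\prod_i\frac{r^2+(a_i+\tau\bar B_i)^2}{r^2+a_i^2}-(1+e)^df>0\, ,
\end{equation}
where $\bar B_i$ is the mean of $B_i$ over the particles, weighted by energy.

The dimension will enter through the binomial expansion
\begin{eqnarray}\label{gamma}
&&(1+e)^d=(1+\tau)^2+\gamma\tau^2+O(\tau^3)\, ,\nonumber\\
&&\gamma=\frac{D-4}{D-2}\, ,
\end{eqnarray}
whose remainder is nonnegative.

We call a family of black holes \emph{protected} if there is an $e_0>0$ such that no member is overspun by accretion with $e\leq e_0$. Otherwise we say that the family can be overspun.

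\section{Overspinning of the Myers-Perry black hole with test particles}\label{Sec:overspinning}

There are three cases. Either $2n\leq D-4$, or $D$ is odd and exactly one rotation is absent, or all $N$ rotations are present.

\subsection{At most $(D-4)/2$ rotations}

Let $2n\leq D-4$. Then $f$ equals $\mu r^{2n+3-D}$ divided by the $n$ factors $r^2+a_i^2$ with $a_i\neq0$, so $rf$ is nonincreasing. It follows that $f(2r_+)\leq1/2$ and $f(r_+/2)\geq2$. Eqs.~(\ref{bound1}) and (\ref{bound2}) thus hold with $K=2$ and $q=6$.

We test the final state at $r=r_+/2$, where $(r^2+a_i^2)^{1/2}\geq\ell_i/2$. There every captured particle has
\[
|\omega|\leq\sum_i\frac{|B_i|}{\sqrt{r^2+a_i^2}}\leq4\cdot6^N,\qquad\Lambda\leq8\cdot6^N .
\]
The bound on the sum also holds for the means $\bar B_i$. The $i$th factor in Eq.~(\ref{PhiI}) is at most $[1+\tau|\bar B_i|(r^2+a_i^2)^{-1/2}]^2$. Hence
\begin{eqnarray*}
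\Phi(r_+/2)&\leq&(1+12\cdot6^N\tau)^2-2\, ,\\
\Phi_{\rm I}(r_+/2)&\leq&\exp(8\cdot6^N\tau)-2\, .
\end{eqnarray*}
Both are negative when $\tau\leq6^{-N}/30$, so a horizon is present. We have proved the following.

\textbf{Theorem 1.} \emph{Let $D\geq2n+4$. Under either rule, a black hole with $n$ rotations of any magnitude is not overspun by particles captured from infinity, provided that}
\begin{equation}\label{e0}
e\leq\frac{6^{-N}}{15(D-2)}\, .
\end{equation}

The constant has not been optimized. It stays the same in the ultraspinning limit $a_i/r_+\to\infty$.

\subsection{Odd dimensions with one rotation absent}\label{Sec:odd}

Now let $D$ be odd and $a_1=0<a_2$. We send a photon along the first plane, in which the hole does not rotate, with impact parameter $\beta=|b|$. Then $\omega=0$, $P=1$ and $\Lambda^2=\beta^2/x$, where $x=r^2$. Thus
\begin{eqnarray}\label{VPhi0}
V&=&1-\frac{\beta^2(1-f)}{x}\, ,\nonumber\\
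\Phi&=&1+\frac{\tau^2\beta^2}{x}-(1+e)^df\, .
\end{eqnarray}

Five dimensions can be treated exactly. Take $\mu=1$ and $a_2^2=1-\epsilon^2$, so that $r_+=\epsilon$. The photon is captured if
\[
\beta^2<\min_{x>\epsilon^2}\frac{x(x+1-\epsilon^2)}{x-\epsilon^2}=(1+\epsilon)^2 .
\]
A horizon requires $a_1+a_2\leq\sqrt\mu$ for the final parameters. The hole is therefore overspun if
\begin{equation}\label{5D}
\sqrt{1-\epsilon^2}+\tfrac32\,e\beta>(1+e)^{3/2}\, .
\end{equation}
Choose $e=2\epsilon/3$ and $\beta=1+9\epsilon/10$. The left side is at least $1+\epsilon+2\epsilon^2/5-\epsilon^4/2$, and the right side is at most $1+\epsilon+\epsilon^2/6$. So this photon is captured and overspins the singly rotating hole for every $0<\epsilon\leq1/2$.

For general odd $D$, fix $a_2,\dots,a_N$ and choose units in which $\sum_{j\geq2}a_j^{-2}=1$. Then
\[
f_0(x)\equiv\prod_{j\geq2}\Big(1+\frac{x}{a_j^2}\Big)^{-1}=1-x+hx^2+O(x^3)\, ,
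\]
with $h=(1+\sum_{j\geq2}a_j^{-4})/2$. The hole with $r_+=\epsilon$ has $f=f_0(x)/f_0(\epsilon^2)$. We take $\beta=1+\lambda\epsilon$ and $\tau=\epsilon/\sqrt h$, where
\begin{equation}\label{window}
1-\frac{1}{dh}<\frac{\lambda}{\sqrt h}<1\, .
\end{equation}
Note that $\lambda>0$, since $dh>1$.

To check capture, pick $h_1$ with $\lambda^2<h_1<h$, and then $x_1>0$ such that $1-f_0\leq x-h_1x^2$ for $x\leq x_1$. For $\epsilon^2\leq x\leq x_1$,
\begin{eqnarray*}
\frac{1-f}{x}&\leq&1-h_1x-\frac{\epsilon^2}{x}+O(\epsilon^2)\\
&\leq&1-2\sqrt{h_1}\,\epsilon+O(\epsilon^2)\, .
\end{eqnarray*}
For $x\geq x_1$, the convexity of $f_0$ and the inequality $f\geq f_0$ give $(1-f)/x\leq1-h_1x_1$. So $V>0$ for all $r\geq r_+$ when $\epsilon$ is small.

To check overspinning, put $g=(1+e)^{-d}$ and fix $C>2/\sqrt h$. For $x\geq C\epsilon$ we have $f\leq1-C\epsilon+O(\epsilon^2)<g$, and so $\Phi>0$. For $0<x\leq C\epsilon$, with $x_0=\tau\beta\sqrt g$,
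\[
g\Phi=g-1-\epsilon^2+x+\frac{x_0^2}{x}-hx^2+O(\epsilon^3)\, .
\]
Completing a square in $x-x_0$ shows that
\[
x+\frac{x_0^2}{x}-hx^2\geq2x_0-hx_0^2-\frac{h^2}{4}\,x(x+x_0)^2 ,
\]
and the last term is $O(\epsilon^3)$. Up to $O(\epsilon^3)$ we also have $g=1-2\tau+2(1+1/d)\tau^2$ and $x_0=\tau+\lambda\epsilon\tau-\tau^2$. Therefore
\[
g\Phi\geq2\epsilon^2\Big(\frac{\lambda}{\sqrt h}-1+\frac1{dh}\Big)+O(\epsilon^3)\, ,
\]
which is positive for small $\epsilon$ by Eq.~(\ref{window}). This proves the following.

\textbf{Theorem 2.} \emph{Let $D\geq5$ be odd, and fix rotation parameters of which exactly one vanishes. Every such black hole with sufficiently small $r_+$ is overspun, under both rules, by one photon from infinity with $e=O(r_+)$.}

\subsection{All rotations present: photons that overspin}

Fix an extremal black hole with all $a_i>0$, in units $r_+=1$. Its values of $\zeta_i$ and $\kappa$ are used throughout this subsection. We make it near extremal by multiplying $\mu$ by $1+2\kappa\epsilon^2$, which gives
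\begin{equation}\label{near}
1-f=2\kappa(u^2-\epsilon^2)+O_3\, .
\end{equation}
Here $O_3$ stands for $O((|u|+\epsilon)^3)$. The new horizon lies at $r>1$.

We first construct captured photons. Choose a plane $i$ and write $\zeta=\zeta_i$. Let $\nu$ have component $\sin\theta>0$ along the direction $2i-1$ and component $\cos\theta$ along the leftover axis. In odd $D$ there is no such axis, and $\theta=\pi/2$. Let $b$ point along the direction $2i$, with its length fixed by $\omega(1)=1+\lambda\epsilon$. Define
\begin{equation}\label{pc}
p=1-(1-\zeta)\sin^2\theta\, ,\qquad c=\frac{p^2}{1-p}\, .
\end{equation}
Thus $p=\zeta$ for a photon in the plane, and in even $D$ every $p\in[\zeta,1)$ is available. With $y=\zeta s$, Eq.~(\ref{defs}) gives
\begin{eqnarray}\label{photon}
&&W=\frac{y-\lambda\epsilon}{1+y}\, ,\qquad P=\frac{p+y}{1+y}\, ,\nonumber\\
&&\Lambda^2=\frac{(1+\lambda\epsilon)^2P}{(1-p)(1+y)}\, .
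\end{eqnarray}
We claim that this photon is captured for all small $\epsilon>0$ if
\begin{equation}\label{lambda0}
\lambda^2<\lambda_0^2\equiv4\zeta^2-2\kappa c\, .
\end{equation}
For a photon in the plane, $\lambda_0^2>0$ amounts to $\kappa<2(1-\zeta)$. This always holds, because $\kappa\leq1-\zeta^2$.

To prove the claim, first set $\epsilon=0$. Eqs.~(\ref{V}) and (\ref{photon}) give
\begin{equation}\label{V0}
(1+y)^2V=y^2-c\,(1+y)(1-f)\, .
\end{equation}
In even $D$ we have $\sum_j\zeta_j=1/2$, and for $s>0$
\[
-\frac{d\ln f}{ds}=\sum_j\frac{\zeta_j(1-\zeta_j)\,s}{(1+\zeta_js)(1+s)}\leq\frac{\kappa s}{1+s}\, .
\]
Integrating, and using $\ln(1+s)\geq2s/(2+s)$ and $\zeta\leq1/2$, we find
\[
1-f\leq-\ln f\leq\frac{\kappa s^2}{2+s}\leq\frac{\kappa s^2}{2(1+y)}\, .
\]
The right side of Eq.~(\ref{V0}) is thus at least $\lambda_0^2s^2/4$. In odd $D$ we have $\sum_j\zeta_j=1$, and for $s>0$
\begin{eqnarray*}
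(1+y)f&\geq&(1+s)\exp[-(1-\zeta)s]\\
&>&1+y-(1-\zeta)s^2 .
\end{eqnarray*}
Since $c=\zeta^2/(1-\zeta)$ in this case, Eq.~(\ref{V0}) is again positive.

So at $\epsilon=0$ we have $V>0$ for all $r>1$. Also $V\to1$ at infinity, uniformly in small $\epsilon$. Hence for any fixed $u_1>0$, $V$ stays positive on $u\geq u_1$ when $\epsilon$ is small. Near $u=0$,
\[
V=(2\zeta u-\lambda\epsilon)^2-2\kappa c\,(u^2-\epsilon^2)+O_3\, .
\]
This quadratic form in $(u,\epsilon)$ has leading coefficient $\lambda_0^2$ and determinant $2\kappa c(\lambda_0^2-\lambda^2)$. It is positive definite, and it dominates $O_3$ on $|u|\leq u_1$ if $u_1$ and $\epsilon$ are small. The claim follows.

We turn to overspinning, with $e$ of order $\epsilon$. These photons have $B_i\geq0$, so both $\Phi$ and $\Phi_{\rm I}$ are at least $1-(1+e)^df$. This is positive outside any fixed neighbourhood of $r=1$ when $\epsilon$ is small. It therefore suffices that their quadratic parts in $(u,\epsilon)$ be positive definite.

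Take first one photon, with $i=1$ and $\tau=2\kappa\epsilon/\lambda_0$. At $u=\epsilon=0$ we have $\Lambda^2=p+c$. Eqs.~(\ref{Phi}), (\ref{gamma}) and (\ref{near}) then give
\begin{eqnarray}\label{Phi1}
\Phi&=&1-f-2\tau W+\tau^2(p+c-\gamma)+O_3\nonumber\\
&=&2\kappa\Big(u-\frac{\zeta_1\tau}{\kappa}\Big)^2\nonumber\\
&&+\,\tau^2\Big[p-\gamma-\frac{\lambda_0(\lambda_0-\lambda)}{\kappa}\Big]+O_3\, .
\end{eqnarray}
If $p>\gamma$, the square bracket is positive for $\lambda$ slightly below $\lambda_0$. The supremum of the available values of $p$ with $\lambda_0^2>0$ is the number $p_*\in(0,1)$ given by
\begin{eqnarray}\label{pstar}
p_*=\zeta_1\quad&&(D\mbox{ odd}),\nonumber\\
\frac{p_*^2}{1-p_*}=\frac{2\zeta_1^2}{\kappa}\quad&&(D\mbox{ even}).
\end{eqnarray}
We have thus obtained the following.

\textbf{Theorem 3.} \emph{Suppose an extremal black hole has $p_*>(D-4)/(D-2)$. Then for all small $\epsilon>0$ the near extremal hole (\ref{near}) is overspun under rule II by one photon from infinity with $e=O(\epsilon)$. In odd $D$ the photon moves in a rotation plane, so the same holds under rule I.}

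In odd $D$ the condition reads $(D-4)a_1^2<2r_+^2$. It is met in every odd dimension when $a_1$ is small, and in $D=5$ it is always met. In even $D$ it reads
\begin{equation}\label{evencrit}
\frac{\zeta_1^2}{\kappa}>\frac{(D-4)^2}{4(D-2)}\, .
\end{equation}
The right side equals $0$, $1/4$ and $2/3$ for $D=4$, $6$ and $8$, while the left side tends to $1$ as $\zeta_1\to1/2$. So the condition can be met in these three dimensions. In $D=6$ it is equivalent to $\zeta_1>(1+\sqrt7)/12$, which means that $a_2/a_1$ exceeds a threshold close to $1.34$.

Next let $D$ be even and use rule I. Following Refs.~\cite{Bouhmadi10,Doukas11}, we send one photon along each plane, and we give each the energy $eM/N$. By Eq.~(\ref{lambda0}), the $i$th photon is captured if its parameter obeys $0<\lambda_i<2\zeta_i\eta_i$, where
\[
\eta_i=\Big[1-\frac{\kappa}{2(1-\zeta_i)}\Big]^{1/2}\in(0,1)\, .
\]
Since $d=2N$, the $i$th factor in Eq.~(\ref{PhiI}) is $(1+e-eW_i)^2+e^2\Lambda_i^2$, where $W_i$ and $\Lambda_i$ are given by Eq.~(\ref{photon}) with $p=\zeta_i$. Put $\lambda=\sum_i\lambda_i$ and $S=\sum_i\zeta_i/(1-\zeta_i)$, and choose $e=2\kappa\epsilon/\lambda$. Using $\sum_i2\zeta_i=1$, we get
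\begin{eqnarray}\label{PhiN}
\Phi_{\rm I}&=&2\kappa(u^2-\epsilon^2)-2e(u-\lambda\epsilon)+e^2S+O_3\nonumber\\
&=&2\kappa\Big(u-\frac{e}{2\kappa}\Big)^2\nonumber\\
&&+\,e^2\Big[S-\frac{1-\lambda^2}{2\kappa}\Big]+O_3\, .
\end{eqnarray}
At the limiting values $\lambda_i=2\zeta_i\eta_i$,
\begin{eqnarray*}
1-\lambda^2&\leq&2(1-\lambda)=4\sum_i\zeta_i(1-\eta_i)\\
&<&4\sum_i\zeta_i(1-\eta_i^2)=2\kappa S\, .
\end{eqnarray*}
The inequality is strict, so the square bracket in Eq.~(\ref{PhiN}) stays positive for slightly smaller $\lambda_i$. This proves the following.

\textbf{Theorem 4.} \emph{Take any extremal black hole in any even dimension. For all small $\epsilon>0$ the near extremal hole (\ref{near}) is overspun under rule I by $N$ photons from infinity, one in each rotation plane, with $e=O(\epsilon)$.}

In Theorems 2--4 the photons may be replaced by sufficiently fast massive particles. Indeed, for fixed $\epsilon$ the potential $V$ has a positive lower bound on $r\geq r_+$ and changes by at most $1-v^2$, while $\Phi$ and $\Phi_{\rm I}$ do not depend on $v$.

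\subsection{All rotations present: the limit for a lone particle}

It remains to show that no other particle does better under rule II than the photon of Theorem 3. Let $D\geq5$, so that $\gamma>0$. Eliminating $\Lambda^2$ between Eqs.~(\ref{V}) and (\ref{Phi}) gives, for $r>r_+$, the exact identity
\begin{eqnarray}\label{identity}
\Phi&=&\frac{[\tau W-(1+\tau)(1-f)]^2-\tau^2V}{1-f}\nonumber\\
&&+\,\tau^2P-f\left[(1+e)^d-(1+\tau)^2\right] .
\end{eqnarray}
The expression $\tau W-(1+\tau)(1-f)$ tends to $-1$ at infinity. If it has a zero outside the horizon, call it $r_*$. Otherwise $0\leq\tau W<(1+\tau)(1-f)$ for all $r>r_+$. Its square divided by $1-f$ then tends to zero at the horizon, and we put $r_*=r_+$. In both cases Eqs.~(\ref{capture}) and (\ref{gamma}) give $\Phi\leq\tau^2(P-\gamma f)$ at $r_*$. So a captured particle of any energy can overspin the hole only if
\begin{equation}\label{necessary}
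P>\gamma f\quad\mbox{and}\quad1-f\leq\tau W\qquad\mbox{at } r=r_*\, .
\end{equation}

Suppose now that there is a sequence of black holes, each overspun by one captured particle, with $e\to0$. We scale each to $r_+=1$. In even $D$ we assume nothing further. Eq.~(\ref{fz}) and $\sum_i\zeta_i\geq1/2$ give $f\leq2r/(1+r^2)$ for $r\geq1$, so Eqs.~(\ref{bound1}) and (\ref{bound2}) hold with $K=4$. In odd $D$ we assume that the holes converge to an extremal one, and then some fixed $K$ works for all of them.

It follows that every term in the sums defining $\omega$, $\Lambda^2$ and $F$ is bounded at $r=1$ along the sequence. These terms depend on $r$ only through powers of $r$ and factors $(1+\zeta_is)^{-1}$, where $1+\zeta_is\geq\min(1,r^2)$. We pass to a subsequence on which these bounded values, $v$ and the $\zeta_i$ all converge. Then $f$, $\omega$, $\Lambda^2$, $F$ and $P$ converge with their derivatives on compact subsets of $r>0$. Some $\zeta_i$ may tend to zero, so ultraspinning limits are included. The limit has three properties.

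(a) Eq.~(\ref{Phi}) gives $f\leq1$ for all $r>0$, while $f(1)=1$. Hence $\sum_i\zeta_i=\sigma/2$ and $1-f=2\kappa u^2+O(u^3)$. In even $D$ this implies
\begin{equation}\label{evenbound}
\zeta_1\leq\tfrac12\, ,\qquad\kappa\geq\tfrac14\, .
\end{equation}
In both parities $\kappa>0$, and $f<1$ for $r>1$.

(b) Before the limit, $\Phi(1)>0$ and Eq.~(\ref{gamma}) give $W(1)\leq O(\tau)$, and capture gives $W(1)\geq0$. So $\omega(1)=1$ in the limit. The inequality $V\geq0$ at order $u^2$ then gives
\begin{equation}\label{second}
\omega'^2\geq2\kappa(\Lambda^2-P)\qquad\mbox{at } r=1\, .
\end{equation}

(c) By Eq.~(\ref{bound1}), $W$ is uniformly bounded on $r\geq1$. Eq.~(\ref{necessary}) therefore forces $f(r_*)\to1$. So eventually $r_*\leq K$, and by (a) $r_*\to1$. In the limit, $F\geq P\geq\gamma$ at $r=1$.

We combine these with two algebraic inequalities at $r=1$. There Eq.~(\ref{hats}) gives $|\ma\hat\nu|^2=1-F$ and $\Lambda^2=F|\hat b|^2$, and differentiation of Eq.~(\ref{defs}) gives $\omega'=-2\,\hat\nu\cdot\ma A^{-1}\hat b$. The vector $\ma\hat\nu$ lies in the span of the rotation planes, on which $A^{-1}\leq\zeta_1$. By the Cauchy-Schwarz inequality,
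\begin{eqnarray}\label{algebra}
F\omega^2&\leq&(1-F)\Lambda^2\, ,\nonumber\\
F\omega'^2&\leq&4\zeta_1^2(1-F)\Lambda^2\, .
\end{eqnarray}
Both pass to the limit. Since $\omega=1$ and $F>0$, the first gives $F<1$, $\Lambda>0$ and $\Lambda^2-P\geq\Lambda^2-F\geq F\Lambda^2$. Inserting this in Eq.~(\ref{second}) and using the second, we arrive at
\begin{equation}\label{final}
\frac{\gamma^2}{1-\gamma}\leq\frac{F^2}{1-F}\leq\frac{2\zeta_1^2}{\kappa}\, .
\end{equation}
In odd $D$ there is no leftover axis, so we also have $\gamma\leq F\leq\zeta_1$. In either parity, therefore, $\gamma\leq p_*$.

In even $D$, Eq.~(\ref{evenbound}) bounds the right side of Eq.~(\ref{final}) by $2$. This requires $\gamma\leq\sqrt3-1<3/4$. But $\gamma\geq3/4$ for $D\geq10$, so in those dimensions no such sequence exists. We have proved the following.

\textbf{Theorem 5.} \emph{Consider one particle captured from infinity, under rule II. (i) For each even $D\geq10$ there is an $e_0>0$, depending only on $D$, such that no Myers-Perry black hole is overspun with $e\leq e_0$. (ii) In any dimension, an extremal black hole with $p_*<(D-4)/(D-2)$ has a protected neighbourhood.}

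Part (ii) shows that the criterion of Theorem 3 is sharp. For example, in $D=6$ equal rotations have $\zeta_1^2/\kappa=1/6<1/4$. Near extremal holes of this kind withstand any one particle of small energy, but by Theorem 4 they are overspun by two photons.

\section{Conclusion}\label{Sec:conclusion}

Table~\ref{table} gives the outcome for every dimension and every number of rotations. For a single rotation, protection holds in all $D\geq6$, even against particles that switch on further rotations. It fails in $D=5$ because of photons moving in the second plane. With all rotations present, overspinning remains possible in every dimension. In even $D\geq10$ it takes more than one particle, once each is assigned its whole angular momentum.

\begin{table}[t]
\caption{Can the family of black holes with $n$ rotations be overspun with arbitrarily small $e$?}\label{table}
\begin{ruledtabular}
\begin{tabular}{lccc}
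Family & Rule I & Rule II & Theorem\\
\hline
$2n\leq D-4$ & no & no & 1\\
$2n=D-3$, $D$ odd & yes & yes & 2\\
$2n=D-1$, $D$ odd & yes & yes & 3\\
$2n=D-2$, $D=4,6,8$ & yes & yes & 3, 4\\
$2n=D-2$, $D\geq10$ & yes & no & 4, 5\\
\end{tabular}
\end{ruledtabular}
\end{table}

These are statements about linear accretion, in which overspinning means that no Myers-Perry black hole has the final charges. Recoil, self force and radiation are neglected. They can contribute at the order $e^2$ that decides Theorems 2--5, and in Sec.~\ref{Sec:odd} the gravitational radius of the photon even exceeds the small radius $r_+$. The examples therefore do not show that CCC fails in the full theory, and they do not conflict with the nonlinear results of Refs.~\cite{Sorce17,An18,Wu24,Lu25}. They identify the families in which geodesic motion alone does not secure the horizon.

We have not computed $e_0$ in Theorem 5 or decided the borderline case $p_*=\gamma$. Nor have we treated particles released on bound orbits, or the misaligned part of the angular momentum of several particles.

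Our main result may be stated as follows. \emph{Under linear accretion of energy and angular momenta $\delta J_i$ from infinity, Myers-Perry black holes with $n$ rotations are protected from overspinning if and only if $D\geq2n+4$. Against one particle carrying its whole angular momentum, they are protected if and only if either $D\geq2n+4$ or $D$ is even and at least ten.}

\end{document}
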